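\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}

\title{Delta-matroid subdivisions with many cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the analog for delta-matroids of Speyer's bound on the size of a matroid subdivision fails by an exponential factor. Beta invariants predict $2^{n+o(n)}$ maximal cells, but for large $n$, the $n$-cube and the $n$-demicube have delta-matroid subdivisions with more than $2.16^n$. These subdivisions come from degenerations of the general torus orbit closure in $\OG(n,2n+1)$. We also prove an upper bound of $11^{n/3}<2.224^n$ for all delta-matroid subdivisions, and find the exact maximum for the demicube when $n\le 7$.
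\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a general torus orbit closure in the Grassmannian $\Gr(r,n)$ degenerates, its moment polytope, the hypersimplex, breaks into matroid polytopes, one for each component of the limit. Speyer \cite{spe08,spe09} showed that any subdivision of the hypersimplex into matroid polytopes has at most $\binom{n-2}{r-1}$ maximal cells, and that this is sharp. The bound is explained by Crapo's beta invariant, which is additive over subdivisions and positive on every maximal cell. The extension to cells of all dimensions is Speyer's $f$-vector conjecture, recently proved through the positivity of the $g$-polynomial, see \cite{bf,wang}.

In types B and D, matroids are replaced by \emph{delta-matroids} and \emph{even delta-matroids}. The hypersimplex is replaced by the cube $[0,1]^n$ and by the \emph{demicube}, the convex hull of the vertices of the cube with even coordinate sum. Rinc\'on \cite{rincon} identified the regular subdivisions in type D with tropical Wick vectors, and computed them for $n\le5$. Eur-Larson-Spink \cite{els} asked for a delta-matroid version of the $g$-polynomial, with a view toward bounding the size of such subdivisions. We consider the first question of this kind: how many maximal cells can there be? Write $c_n$ for the maximum over all delta-matroid subdivisions of the cube, and $d_n$ for the maximum for the demicube.

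There are beta invariants in both types, and they make a prediction. Their values on the cube and the demicube are
\begin{equation}\label{eq:prediction}
2^{n-1}\qquad\text{and}\qquad (n-2)2^{n-3},
\end{equation}
respectively, see Proposition \ref{prop:beta_bounds}. The first is the number of cells in the lattice path subdivision of Chen-Sanchez-Veliz-Ying \cite{csvy}, which Chen-Lian \cite{cl} realized by a degeneration in $\OG(n,2n+1)$. The second is equal to $d_n$ for $3\le n\le 5$. Unlike in type A, however, these invariants can vanish on a maximal cell. This happens already for the middle one of the five tetrahedra in the usual subdivision of the $3$-cube. The question is whether such cells change the order of growth. We prove that they do.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, we have
\begin{equation*}
2.16^n\le d_n\le c_n\le 11^{n/3}.
\end{equation*}
The last two inequalities hold for all $n\ge3$.
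\end{theorem}

In particular, in an extremal subdivision, all but an exponentially small fraction of the maximal cells are invisible to the beta invariant. The subdivisions that we construct are realizable, so the same phenomenon occurs geometrically.

\begin{theorem}\label{thm:degen}
For all sufficiently large $n$, a general torus orbit closure in $\OG(n,2n+1)$ belongs to a one-parameter family of torus orbit closures whose flat limit has at least $2.16^n$ irreducible components. No such limit has more than $11^{n/3}$ components.
\end{theorem}

We also locate the first failure of the prediction in type D.

\begin{theorem}\label{thm:small}
For $n=3,4,5,6,7$, the number $d_n$ is equal to $1,4,12,33,84$, respectively.
\end{theorem}

The corresponding values in \eqref{eq:prediction} are $1,4,12,32,80$. Taking products shows that $c_{m+n}\ge c_mc_n$, so the limit of $c_n^{1/n}$ exists. By Theorem \ref{thm:main}, it lies between $2.16$ and $2.224$. We do not determine its exact value.

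The lower bounds are proven in \S\ref{sec:gluing}. We glue two skew-symmetric matrices along an off-diagonal block of rank one, and send this block to zero much faster than all other entries. The limit has the components that \eqref{eq:prediction} accounts for, together with a product of two smaller limits, and iterating compounds the gain. The gluing is a valuated form of the composition of delta-matroids of Bouchet-Cunningham \cite{bc}. Iterated gluings of $3\times3$ matrices parametrize the binary symmetric models on trees of Buczy\'nska-Wi\'sniewski \cite{bw}, which were related to spinor varieties by Sturmfels-Velasco \cite{sv}.

The upper bounds hold for all subdivisions, regular or not. In \S\ref{sec:valuation}, we deform the beta invariant to a valuation that is positive on every maximal cell. It is built from the Chern classes of the isotropic tautological class of Eur-Fink-Larson-Spink \cite{efls}, and uses the interpretation of the beta invariant as a Chern number due to Berget-Eur-Spink-Tseng \cite{best}. The proofs of the three theorems are completed in \S\ref{sec:counting}.

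\subsection{Conventions}

\begin{itemize}
\item $E$ denotes a finite set of coordinates, and $n=|E|$. We identify subsets of $E$ with vertices of the cube $[0,1]^E$, and omit braces around singletons.
\item A subset is \emph{even} or \emph{odd} according to its cardinality. The demicube $H_E$ is the convex hull of the even subsets. It has dimension $n$ when $n\ge3$.
\item A polytope in $\bR^E$ is \emph{full-dimensional} if it has dimension $n$. A \emph{maximal cell} of a subdivision always means a full-dimensional one.
\item A \emph{twist} is a composition of reflections $x_i\mapsto 1-x_i$.
\end{itemize}

\section{Preliminaries}

\subsection{Delta-matroid polytopes}

See \cite{bgw,rincon} for background.

\begin{definition}
A \emph{delta-matroid polytope} on $E$ is a non-empty polytope $P$ with vertices in $\{0,1\}^E$, such that the endpoints of every edge differ in at most two coordinates. It is \emph{even} if its vertices all have the same parity, and is a \emph{matroid polytope} if they all have the same cardinality. It is \emph{connected} if it is not a product $P_1\times P_2\subset\bR^{A}\times\bR^{E\setminus A}$ with $\emptyset\neq A\subsetneq E$.

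A \emph{delta-matroid subdivision} is a polyhedral subdivision whose cells are delta-matroid polytopes.
\end{definition}

Faces, twists, and factors of delta-matroid polytopes are again delta-matroid polytopes. We will use two standard facts.
\begin{enumerate}
\item[(F1)] (Strong exchange, \cite{bgw}, \cite[\S3.1]{rincon}) If $S,S'$ are vertices of an even delta-matroid polytope and $i\in S\triangle S'$, then there is some $j\in S\triangle S'$, with $j\ne i$, such that $S\triangle\{i,j\}$ and $S'\triangle\{i,j\}$ are both vertices.
\item[(F2)] A matroid polytope on $E\neq\emptyset$ is connected if and only if it has dimension $n-1$. If it is connected and $n\ge2$, then every coordinate $x_i$ is non-constant on it, and one of the faces $x_i=0$, $x_i=1$ is a connected matroid polytope on $E\setminus i$ (Tutte, \cite[Theorem 4.3.1]{oxley}).
\end{enumerate}

For general $t\in\bR^E$, let $v_P(t)$ be the vertex of $P$ at which $\langle\cdot,t\rangle$ is largest.

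\begin{lemma}\label{lem:product}
Let $P$ be a delta-matroid polytope, and let $A\subset E$. If the parity of $|S\cap A|$ is the same for all vertices $S$ of $P$, then $P$ is the product of its projections to $\bR^A$ and $\bR^{E\setminus A}$.
\end{lemma}

\begin{proof}
Every edge changes either zero or two coordinates in $A$, so is parallel to $\bR^{E\setminus A}$ or to $\bR^A$. If we vary $t$ generically while fixing its coordinates in $A$, then $v_P(t)$ moves only along edges of the first kind. Thus, the $A$-coordinates of $v_P(t)$ depend only on the $A$-coordinates of $t$. The same holds for $E\setminus A$, so the vertex set of $P$ is a product.
\end{proof}

\begin{lemma}\label{lem:facet}
Let $P$ be a connected, full-dimensional, even delta-matroid polytope on $E\neq\emptyset$. Then, $n\ge3$, and $P$ has a facet with outer normal vector $\rho\in\{\pm1\}^E$. This facet is a twist of a connected matroid polytope on $E$.
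\end{lemma}

\begin{proof}
An even polytope on one or two coordinates is at most a point or a segment, respectively, so $n\ge3$. After twisting, we may assume that $\emptyset$ is a vertex of $P$. Let $G$ be the graph on $E$ whose edges are the two-element vertices of $P$. Applying (F1) repeatedly with $S'=\emptyset$ shows that every vertex of $P$ is a disjoint union of edges of $G$. In particular, $G$ is connected, by Lemma \ref{lem:product}.

We construct an independent set $I$ of $G$, with set of neighbors $J$, such that $I\cup J=E$ and the edges between $I$ and $J$ form a connected graph. Begin with a single vertex. As long as $I\cup J\neq E$, some vertex outside $I\cup J$ is adjacent to $J$, and is not adjacent to $I$. Add it to $I$. This preserves both independence and connectedness.

Let $\rho$ be equal to $1$ on $I$ and $-1$ on $J$. Then, $\langle\cdot,\rho\rangle$ is non-positive on the edges of $G$, hence on $P$. It vanishes at the origin and on the edges between $I$ and $J$, which span a space of dimension $n-1$. Thus, $\rho$ defines a facet. Twisting the coordinates in $J$ turns this facet into a matroid polytope of dimension $n-1$.
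\end{proof}

\subsection{Height functions}\label{sec:heights}

A \emph{height function} on $E$ is a real-valued function $f$ on the even subsets of $E$. It induces a regular subdivision of $H_E$, whose cells are the convex hulls of the sets on which $f$ minus an affine function attains its minimum. Write $N(f)$ for the number of maximal cells, so that $N(f)=0$ when $n=2$. For $p\in E$, let $f\setminus p$ be the restriction of $f$ to the even subsets of $E\setminus p$.

\begin{definition}
A height function $f$ is \emph{realizable} if there is a skew-symmetric $E\times E$ matrix $F$ over $\bC[z]$ such that, for every even $S$, the principal Pfaffian $\Pf(F_S)$ is non-zero and $f(S)=\ord_z\Pf(F_S)$.
\end{definition}

A realizable height function satisfies the tropical Wick relations. By Rinc\'on's characterization of tropical Wick vectors \cite{rincon}, it therefore induces a delta-matroid subdivision of $H_E$. In particular, $N(f)\le d_n$ when $n\ge3$.

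\section{Gluing subdivisions}\label{sec:gluing}

\subsection{Overview and example}

Let $A,B$ be disjoint sets of cardinalities $a,b\ge2$, and let $p$ be a further element. Given an even set $S\subset A\cup B$, let $y(S)\in\{0,1\}$ be the common parity of $S\cap A$ and $S\cap B$. Let $S_A$ be whichever of $S\cap A$ and $(S\cap A)\cup p$ is even, and define $S_B$ similarly.

\begin{definition}
Let $f$ and $g$ be height functions on $A\cup p$ and $B\cup p$, and let $L$ be a positive integer. The \emph{gluing} of $f$ and $g$ along $p$ is the height function
\begin{equation*}
(f*g)(S)=f(S_A)+g(S_B)+L\,y(S)
\end{equation*}
on $A\cup B$.
\end{definition}

We suppress $L$ from the notation. It is always chosen after $f$ and $g$, and taken to be sufficiently large.

\begin{example}\label{eg:33}
Take $A=\{1,2,3\}$ and $B=\{4,5,6\}$. The height function $y$ alone divides the $6$-dimensional demicube into nine cells. One is the product of tetrahedra $H_A\times H_B$, and there is one more across each of its eight facets. Each of these eight cells projects onto a $4$-dimensional demicube, which can be cut into four pieces. The gluing makes all of these cuts at once, and produces $8\cdot 4+1=33$ cells. The first $32$ account for the whole of \eqref{eq:prediction}.
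\end{example}

\subsection{The gluing in general}

\begin{lemma}\label{lem:realizable}
If $f$ and $g$ are realizable, then so is $f*g$.
\end{lemma}

\begin{proof}
View a skew-symmetric matrix as a $2$-form $\omega$. Its principal Pfaffians are, up to sign, the coefficients of $e^\omega$ in the exterior algebra. Write the forms realizing $f$ and $g$ as $\alpha+u\wedge e_p$ and $\beta+e_p\wedge v$, where $\alpha,u$ are supported on $A$, and $\beta,v$ are supported on $B$. The values of $f$ on sets not containing $p$ are the orders of the coefficients of $e^\alpha$, and its values on sets containing $p$ are those of $e^\alpha\wedge u$. The same holds for $g$, with $e^\beta$ and $v\wedge e^\beta$. Now,
\begin{equation*}
e^{\alpha+\beta+z^Lu\wedge v}=e^\alpha\wedge e^\beta+z^L(e^\alpha\wedge u)\wedge(v\wedge e^\beta),
\end{equation*}
so $\alpha+\beta+z^Lu\wedge v$ realizes $f*g$.
\end{proof}

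\begin{proposition}\label{prop:gluing}
For sufficiently large $L$, we have
\begin{equation*}
N(f*g)\ \ge\ 2^{a-1}N(g)+2^{b-1}N(f)+N(f\setminus p)\,N(g\setminus p).
\end{equation*}
\end{proposition}

\begin{proof}
Write $k(S)=f(S_A)+g(S_B)$. For large $L$, the subdivision induced by $Ly+k$ is obtained from the one induced by $y$ by subdividing each cell according to $k$. We exhibit distinct cells of $y$, and count the maximal cells inside each.

The locus $y=0$ gives the cell $H_A\times H_B$. On it, $k$ is the sum of $f\setminus p$ and $g\setminus p$, so induces the product subdivision. This gives the last term.

Next, let $O\subset A$ be one of the $2^{a-1}$ odd subsets, and consider the affine function
\begin{equation*}
\ell(x)=1-\sum_{i\in O}(1-x_i)-\sum_{i\in A\setminus O}x_i.
\end{equation*}
At a vertex $S$, it takes the value $1-|(S\cap A)\triangle O|$. Thus, $\ell(S)\le y(S)$, with equality exactly at the vertices
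\begin{equation*}
O\cup S'\quad (S'\subset B\text{ odd})\qquad\text{and}\qquad (O\triangle i)\cup S'\quad(i\in A,\ S'\subset B\text{ even}).
\end{equation*}
These are therefore the vertices of a cell $C_O$ of $y$.

Define the affine map $\pi:\bR^{A\cup B}\to\bR^{B\cup p}$ by keeping the coordinates in $B$ and setting $x_p=\ell(x)$. It sends each vertex $S$ of $C_O$ to $S_B$, and every even subset of $B\cup p$ arises in this way. The $a+1$ points $O$ and $O\triangle i$ are affinely independent, so $f(S_A)$ agrees with an affine function on the vertices of $C_O$. Hence, $k$ induces the same subdivision of $C_O$ as $g\circ\pi$. In particular, for each maximal cell $Q$ of $g$, the vertices of $C_O$ lying over vertices of $Q$ span a cell $\widetilde Q$.

We claim that $\widetilde Q$ is full-dimensional. Suppose that an affine function $\phi(x_A)+\psi(x_B)$ vanishes on it. Because $Q$ is full-dimensional, it has a vertex $S'$ with $x_p=0$, and $\widetilde Q$ contains $(O\triangle i)\cup S'$ for all $i\in A$. Thus, $\phi$ is constant on the points $O\triangle i$, which affinely span the hyperplane $\ell=0$ in $\bR^A$. It follows that $\phi$ is an affine function of $\ell$. Then, $\phi+\psi$ is the pullback by $\pi$ of an affine function vanishing on $Q$, so is zero.

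Each $C_O$ therefore contains at least $N(g)$ maximal cells. Exchanging the roles of $A$ and $B$ gives $2^{b-1}$ further cells of $y$, each containing at least $N(f)$.
\end{proof}

\begin{corollary}\label{cor:small_lower}
There are realizable height functions $f_3,\ldots,f_7$, on $3,\ldots,7$ elements, with at least $1,4,12,33,84$ maximal cells, respectively. Moreover, $N(f_6\setminus q)\ge12$ for some element $q$.
\end{corollary}

\begin{proof}
The $3$-dimensional demicube is a simplex, so every height function on three elements has $N=1$. Let $f_3=0$, which is realizable. Gluing suitably labeled copies, set
\begin{equation*}
f_4=f_3*f_3,\qquad f_5=f_3*f_4,\qquad f_6=f_4*f_4,\qquad f_7=f_4*f_5.
\end{equation*}
By Proposition \ref{prop:gluing}, we have
\begin{equation*}
N(f_4)\ge2+2,\qquad N(f_5)\ge 2\cdot4+4\cdot1,\qquad N(f_6)\ge4\cdot4+4\cdot4+1.
\end{equation*}
Deleting an element of $A$ or $B$ commutes with gluing, and we may take each $L$ large enough for Proposition \ref{prop:gluing} to apply after such a deletion as well. Deleting an element $p$ on the $f_4$ side of $f_5$ gives $N(f_5\setminus p)\ge 2+2$. Deleting any element $q$ of $f_6$ gives $N(f_6\setminus q)\ge2\cdot4+4\cdot1$. Finally, if we form $f_7$ by gluing along this element $p$ of $f_5$, then
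\begin{equation*}
N(f_7)\ge 4\cdot12+8\cdot4+1\cdot4=84.\qedhere
\end{equation*}
\end{proof}

\subsection{Iteration}

\begin{proposition}\label{prop:lower}
Let $\mu=22+2\sqrt{157}$. There is a constant $\kappa>0$ such that, for every $n\ge6$, some realizable height function on $n$ elements has at least $\kappa\mu^{n/5}$ maximal cells.
\end{proposition}

\begin{proof}
Take a matrix realizing $f_6$ on a set $A$, and add a row and column indexed by $p$, with general constant entries. Each new principal Pfaffian is a non-zero linear form in the new entries, by expansion along the new row, so does not vanish. We obtain a realizable height function $f$ on $A\cup p$ with $f\setminus p=f_6$. Let $q\in A$ be as in Corollary \ref{cor:small_lower}.

We define realizable height functions $g_m$ on $6+5m$ elements, each with a marked element $q_m$. Let $(g_0,q_0)=(f_6,q)$. Given $(g_m,q_m)$, take a new copy of $f$, identify its element $p$ with $q_m$, and set $g_{m+1}=f*g_m$. Let $q_{m+1}$ be the element $q$ of the new copy, so that $g_{m+1}\setminus q_{m+1}=(f\setminus q)*g_m$.

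Write $N_m=N(g_m)$ and $N'_m=N(g_m\setminus q_m)$. Choose $L$ large enough for both gluings. Applying Proposition \ref{prop:gluing} with $a=6$ and $a=5$, and dropping the middle terms, gives
\begin{align*}
N_{m+1}&\ge 32N_m+33N'_m,\\
N'_{m+1}&\ge 16N_m+12N'_m.
\end{align*}
The matrix of coefficients has positive entries and characteristic polynomial $x^2-44x-144$, whose larger root is $\mu$. As $N_0,N_0'>0$, comparison with a positive eigenvector shows that $N_m$ is at least a positive constant times $\mu^m$.

Finally, gluing with $f_3$ adds one element and does not decrease $N$. At most four such gluings reach the remaining values of $n$.
\end{proof}

\section{A valuation on delta-matroid polytopes}\label{sec:valuation}

\subsection{Intersection numbers}

Let $\Sigma$ be the Coxeter fan of type B in $\bR^E$. Its chambers are the cones $u_1\ge\cdots\ge u_n\ge0$, where $(u_1,\ldots,u_n)$ is a signed permutation of the coordinates $t_i$. It is unimodular, its primitive ray generators are the non-zero vectors in $\{0,\pm1\}^E$, and it refines the normal fan of every delta-matroid polytope. Let $X$ be the associated smooth projective toric variety, and let $V(\sigma)\subset X$ be the orbit closure of a cone $\sigma$.

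Every continuous piecewise polynomial function on $\Sigma$ defines a class in the Chow ring of $X$ with real coefficients \cite{brion}. A piecewise linear function $h$ gives the class of $\sum_\rho h(\rho)V(\rho)$, and linear functions give zero. The degree $\int_X\phi$ is the constant term of the polynomial
\begin{equation}\label{eq:localization}
\sum_{\text{chambers }\tau}\frac{\phi|_\tau}{(u_1-u_2)\cdots(u_{n-1}-u_n)\,u_n}.
\end{equation}
To compute $\int_{V(\sigma)}\phi$, one sums only over the chambers containing $\sigma$, and omits the factors of the denominator that are dual to the rays of $\sigma$.

Let $P$ be a delta-matroid polytope. For general $t$, write $\epsilon_i=2v_P(t)_i-1\in\{\pm1\}$, and set
\begin{equation*}
h_P(t)=\langle v_P(t),t\rangle,\qquad \gamma_P(t)=\prod_{i\in E}(1+\epsilon_it_i).
\end{equation*}
Both functions extend continuously to $\bR^E$. Indeed, $h_P$ is the support function. On a wall where only $\epsilon_i$ changes, we have $t_i=0$. On a wall where $\epsilon_i$ and $\epsilon_j$ change, we have $\epsilon_it_i=-\epsilon_jt_j$, so two factors of $\gamma_P$ are exchanged. Up to sign conventions, $\gamma_P$ is the total Chern class of the isotropic tautological class of \cite{efls}.

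\begin{definition}
For $k\ge0$ and $\sigma\in\Sigma$, define
\begin{equation*}
a_k(P;\sigma)=\int_{V(\sigma)}\gamma_P\,h_P^k,
\end{equation*}
and write $a_k(P)$ when $\sigma=0$. Let $\lambda=11^{1/3}-2>0$, and define
\begin{equation*}
\nu(P)=\int_X\gamma_P\,e^{\lambda h_P}=\sum_{k=0}^n\frac{\lambda^k}{k!}\,a_k(P).
\end{equation*}
\end{definition}

These numbers are unchanged by twisting, provided that $\sigma$ is reflected accordingly.

\subsection{Beta invariants}

Write $b(P)=a_0(P)$, which equals $1$ when $E=\emptyset$. For a matroid polytope $M$ on $n\ge1$ elements, the corresponding degree on the type A permutohedral variety is the constant
\begin{equation}\label{eq:typeA}
b^A(M)=\sum\frac{e_{n-1}(\epsilon_it_i:i\in E)}{(u_1-u_2)\cdots(u_{n-1}-u_n)}.
\end{equation}
Here, $e_{n-1}$ is the elementary symmetric polynomial, and the sum is over the orderings $u_1>\cdots>u_n$ of the $t_i$, without signs. When $n=1$, we have $b^A(M)=1$. When $n\ge2$, the number $b^A(M)$ is twice the beta invariant \cite{best}. We need only the following recursion, which has the same proof in both types.

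\begin{lemma}\label{lem:recursion}
Let $i\in E$. If $x_i$ is constant on $P$, then $b(P)=0$. Otherwise,
\begin{equation*}
b(P)=b(P_0)+b(P_1),
\end{equation*}
where $P_0,P_1$ are the faces $x_i=0$, $x_i=1$, viewed as polytopes on $E\setminus i$. The same holds for $b^A$ when $n\ge2$.
\end{lemma}

\begin{proof}
The constant $b(P)$ is the sum \eqref{eq:localization} with numerators $\prod_j\epsilon_jt_j$. Let $t_i\to\infty$. The numerators are linear in $t_i$, and unless $u_1=\pm t_i$, the denominator is quadratic in $t_i$. The terms with $u_1=\pm t_i$ tend to $\pm\epsilon_i$ times the terms computing $b$ of the face on which $\pm x_i$ is largest. If $x_i$ is non-constant, then both signs $\pm\epsilon_i$ equal $1$. If $x_i$ is constant, then the two faces coincide and the signs are opposite.

In \eqref{eq:typeA}, the surviving terms are those with $u_1=t_i$ and with $u_n=t_i$. They contribute $\epsilon_i$ times $b^A$ of the face on which $x_i$ is largest, and $-\epsilon_i$ times $b^A$ of the face on which it is smallest. We conclude in the same way.
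\end{proof}

\begin{corollary}\label{cor:beta}
The numbers $b(P)$ and $b^A(M)$ are non-negative integers. Moreover:
\begin{enumerate}
\item[(a)] If $n\ge1$, then $b(P)$ is divisible by $2$. It is zero if $P$ is even, or if $P$ is not full-dimensional.
\item[(b)] $b^A(M)>0$ if and only if $M$ is connected. If $n\ge2$, then $b^A(M)$ is divisible by $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Everything follows from Lemma \ref{lem:recursion} by induction on $n$, using (F2) for (b).
\end{proof}

\begin{lemma}\label{lem:odd_even}
Every delta-matroid polytope is a product $P=F\times P'$ over a partition $E=A\sqcup (E\setminus A)$, where $b(F)>0$ and $P'$ is even. Either part may be empty.
\end{lemma}

\begin{proof}
For $A\subset E$ and $Y\subset E\setminus A$, let $F_Y\subset\bR^A$ be the face of $P$, possibly empty, on which the coordinates outside $A$ agree with $Y$. Choose $A$ maximal such that some non-empty $F_Y$ has $b(F_Y)>0$. This is possible, because $A=\emptyset$ has this property. Call this polytope $F$, and say that $Y$ is \emph{good} if $F_Y=F$.

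Let $Y$ be good, and let $j\notin A$. Then, $F_{Y\triangle j}$ is empty. Otherwise, by Lemma \ref{lem:recursion}, the face on $A\cup j$ obtained by letting $x_j$ vary would have $b\ge b(F)>0$, contrary to maximality.

Suppose next that $F_{Y\triangle\{j,k\}}$ is non-empty, for distinct $j,k\notin A$. Consider the face on $A\cup\{j,k\}$ obtained by letting $x_j,x_k$ vary. By the previous paragraph, $x_j+x_k$ has constant parity on its vertices. By Lemma \ref{lem:product}, this face is a product, so $Y\triangle\{j,k\}$ is also good.

The graph of $P$ is connected, and its edges change at most two coordinates. Therefore, every $Y$ with $F_Y\ne\emptyset$ is good, and all such $Y$ have the same parity.
\end{proof}

\subsection{Positivity}

Let $P^\sigma$ be the face of $P$ on which the functionals in the relative interior of $\sigma$ are largest.

\begin{lemma}\label{lem:flags}
For $k\ge1$ and any point $v\in P^\sigma$, we have
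\begin{equation}\label{eq:flags}
a_k(P;\sigma)=\sum_\rho\big(h_P(\rho)-\langle v,\rho\rangle\big)\,a_{k-1}(P;\sigma+\rho),
\end{equation}
where $\rho$ ranges over the primitive ray generators outside $\sigma$ that span a cone $\sigma+\rho\in\Sigma$ with it. Moreover, $a_k(P;\sigma)\ge0$ for all $k\ge0$, with equality if $\dim P^\sigma<n-\dim\sigma$.
\end{lemma}

\begin{proof}
The function $h_P-\langle v,\cdot\rangle$ has the same class as $h_P$, and vanishes on $\sigma$. Restricting its divisor to $V(\sigma)$ gives \eqref{eq:flags}.

After twisting, $\sigma$ is spanned by the indicator vectors of a chain $\emptyset\ne S_1\subsetneq\cdots\subsetneq S_r\subset E$. Put $S_0=\emptyset$. By Lemma \ref{lem:product}, we have $P^\sigma=M_1\times\cdots\times M_r\times P'$, where $M_j$ is a matroid polytope on $S_j\setminus S_{j-1}$, and $P'$ is a delta-matroid polytope on $E\setminus S_r$. A chamber containing $\sigma$ consists of an ordering of each $S_j\setminus S_{j-1}$ and a signed ordering of $E\setminus S_r$. The numerators and denominators in the localization formula factor accordingly, so
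\begin{equation}\label{eq:face}
a_0(P;\sigma)=b^A(M_1)\cdots b^A(M_r)\,b(P').
\end{equation}
Corollary \ref{cor:beta} now gives the last statement when $k=0$. The general case follows by induction from \eqref{eq:flags}, taking $v$ in the relative interior of $P^\sigma$. Indeed, the coefficients are non-negative, and the coefficient of $\rho$ is zero unless $P^{\sigma+\rho}$ is a proper face of $P^\sigma$.
\end{proof}

\begin{lemma}\label{lem:additive}
\begin{enumerate}
\item[(a)] For any delta-matroid subdivision of a delta-matroid polytope $P$, we have $a_k(P)=\sum_Qa_k(Q)$, where $Q$ ranges over the maximal cells. The same holds for $\nu$.
\item[(b)] We have $\nu(P\times P')=\nu(P)\nu(P')$. In particular, $\nu([0,1]^n)=11^{n/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The indicator function of $P$ is the sum of the indicator functions of the interior cells $Q$, with signs $(-1)^{\dim P-\dim Q}$. By additivity of the Euler characteristic, the same relation holds for the function recording whether a polytope meets a fixed closed half-space. For fixed general $t$ and $v\in\{0,1\}^E$, the function recording whether $v_Q(t)=v$ is a difference of two such functions. By \eqref{eq:localization}, $a_k(Q)$ is a linear combination of these last functions, with coefficients independent of $Q$. Finally, $a_k$ vanishes on cells that are not full-dimensional, by Lemma \ref{lem:flags}. This proves (a).

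For (b), we have $\gamma_{P\times P'}=\gamma_P\gamma_{P'}$ and $h_{P\times P'}=h_P+h_{P'}$. The fan $\Sigma$ refines the product of the fans for the two factors, so the degree may be computed on the product of their toric varieties. For the unit segment, we have $a_0=2$ and $a_1=1$, hence $\nu=2+\lambda=11^{1/3}$.
\end{proof}

\begin{proposition}\label{prop:even}
Let $P$ be a connected, full-dimensional, even delta-matroid polytope on $E\ne\emptyset$. Then,
\begin{equation*}
a_1(P)\ge4,\qquad a_2(P)\ge4,\qquad a_3(P)\ge2.
\end{equation*}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:facet}, we have $n\ge3$, and after twisting, $\rho_1=(1,\ldots,1)$ defines a facet $M$ of $P$ which is a connected matroid polytope. By (F2), fixing a suitable coordinate $x_i$ gives a facet $M'$ of $M$ that is connected on $E\setminus i$. Fixing another coordinate $x_j$ gives a facet $M''$ of $M'$ that is connected on $E\setminus\{i,j\}$.

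These three faces are defined by cones $\sigma_1\subset\sigma_2\subset\sigma_3$ of dimensions $1,2,3$. Namely, $\sigma_1$ is the ray of $\rho_1$, and corresponds to the ordered partition of $E$ with one block. For $\sigma_2$, we split off $i$ as a block placed just before or just after the rest, according to whether $x_i=1$ or $x_i=0$ on $M'$. For $\sigma_3$, we split off $j$ from the block $E\setminus i$ in the same way. By \eqref{eq:face} and Corollary \ref{cor:beta}(b),
\begin{equation*}
a_0(P;\sigma_1)=b^A(M)\ge2,\quad a_0(P;\sigma_2)=b^A(M')\ge2,\quad a_0(P;\sigma_3)=b^A(M'')\ge1.
\end{equation*}

Now, apply \eqref{eq:flags} along $0\subset\sigma_1\subset\sigma_2\subset\sigma_3$. At each step, take $v$ to be a vertex of the current face that does not lie in the next one, and discard all terms but the one for the next cone. The discarded terms are non-negative, and the remaining coefficient is a positive integer. At the first step, it is at least $2$, because $P$ is even. Thus, $a_k(P)\ge2a_0(P;\sigma_k)$ for $k=1,2,3$.
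\end{proof}

\begin{corollary}\label{cor:nu}
Every full-dimensional delta-matroid polytope $P$ has $\nu(P)\ge1$.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:odd_even} and \ref{lem:additive}(b), we may assume either that $b(P)>0$, or that $P$ is as in Proposition \ref{prop:even}. All $a_k(P)$ are non-negative, so in the first case $\nu(P)\ge b(P)\ge1$. In the second case,
\begin{equation*}
\nu(P)\ge4\lambda+2\lambda^2+\frac{\lambda^3}{3}=\frac{(2+\lambda)^3-8}{3}=1.\qedhere
\end{equation*}
\end{proof}

\begin{example}
The $3$-cube is the union of the demicube and four corner simplices. The vector $(a_0,a_1,a_2,a_3)$ equals $(0,4,4,2)$ for the demicube and $(2,2,2,1)$ for each corner. These sum to $(8,12,12,6)$, the vector of the cube. In particular, Proposition \ref{prop:even} and Corollary \ref{cor:nu} are sharp.
\end{example}

\section{Counting cells}\label{sec:counting}

\subsection{Exponential growth}

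\begin{proof}[Proof of Theorem \ref{thm:main}]
Because $\mu>47.05>2.16^5$, the first inequality follows from Proposition \ref{prop:lower} and \S\ref{sec:heights}.

For $n\ge3$, the cube is the union of the demicube and $2^{n-1}$ corner simplices, each spanned by an odd vertex and its neighbors. These are delta-matroid polytopes. Each meets the demicube in a facet that is a simplex, and so is a cell of every delta-matroid subdivision of the demicube. Thus, every such subdivision extends to the cube, and $d_n\le c_n$.

Finally, by Lemma \ref{lem:additive}, the values of $\nu$ on the maximal cells of a delta-matroid subdivision of the cube sum to $11^{n/3}$. Each is at least $1$, by Corollary \ref{cor:nu}.
\end{proof}

\subsection{Small dimensions}

We first explain which cells are counted by \eqref{eq:prediction}. The beta invariants of the introduction are $a_0/2$ for the cube and $a_1/4$ for the demicube.

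\begin{proposition}\label{prop:beta_bounds}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] In a delta-matroid subdivision of the cube, at most $2^{n-1}$ maximal cells have no even factor on a non-empty set of coordinates.
\item[(b)] In a delta-matroid subdivision of the demicube, at most $(n-2)2^{n-3}$ maximal cells are connected.
\end{enumerate}
\end{proposition}

\begin{proof}
The cube has $a_0=2^n$, and each cell in (a) has $a_0\ge2$, by Lemma \ref{lem:odd_even} and Corollary \ref{cor:beta}(a). We conclude by Lemma \ref{lem:additive}(a).

For (b), compute $a_1(H_E)$ from \eqref{eq:flags}, taking $v$ to be the center of the cube. By \eqref{eq:face} and Corollary \ref{cor:beta}, only facets with normal vector in $\{\pm1\}^E$ contribute. These are the $2^{n-1}$ simplices above. Each has $b^A=2$, by Lemma \ref{lem:recursion}, and has coefficient $(n-2)/2$. Thus, $a_1(H_E)=(n-2)2^{n-1}$. Every cell has $a_1\ge0$, and the connected maximal cells have $a_1\ge4$, by Proposition \ref{prop:even}.
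\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
The lower bounds are given by Corollary \ref{cor:small_lower}. By Proposition \ref{prop:beta_bounds}(b), it suffices to show that there are at most $0,0,0,1,4$ disconnected maximal cells, respectively. Each factor of such a cell is even and full-dimensional, so involves at least three coordinates. This settles the cases $n\le5$.

A factor on three coordinates is a tetrahedron containing the center of the $3$-cube in its interior. When $n=6$, every disconnected maximal cell therefore contains the center of the $6$-cube in its interior, so there is at most one.

When $n=7$, a disconnected maximal cell is the product of such a tetrahedron and a full-dimensional even polytope $Q$ on four coordinates. The vertices of the $4$-cube of a given parity form a regular cross-polytope, with four antipodal pairs. As $Q$ is full-dimensional, it contains a vertex from every pair, and both vertices of at least one pair. If it contained only one full pair, then that pair would be an edge changing four coordinates. Thus, $Q$ contains two full pairs. Its tangent cone at the center then contains the orthogonal product of a plane and a quadrant. It follows that each disconnected maximal cell covers at least a quarter of a small ball around the center of the $7$-cube, so there are at most four.
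\end{proof}

\subsection{Degenerations of torus orbits}

Recall that $\OG(n,2n+1)$ is isomorphic to the spinor variety of type $D_{n+1}$. A dense open subset is parametrized by skew-symmetric matrices $F$ indexed by $E\cup0$. The projective coordinates are indexed by the subsets $S\subset E$, and are given by $\Pf(F_S)$ when $S$ is even and $\Pf(F_{S\cup0})$ when $S$ is odd. The torus $T=(\bC^*)^E$ scales the coordinate indexed by $S$ by $\prod_{i\in S}t_i$. For any point, the convex hull of the indices of its non-zero coordinates is a delta-matroid polytope, of the same dimension as its orbit \cite{bgw}.

Let $\Lambda(z)$ be a one-parameter family of points, none of whose coordinates vanishes identically. The orders of the coordinates at $z=0$ induce a regular subdivision of the cube. By Kapranov-Sturmfels-Zelevinsky \cite{ksz}, the irreducible components of the limit of $\overline{T\cdot\Lambda(z)}$ are orbit closures, and taking polytopes puts them in bijection with the maximal cells of this subdivision.

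\begin{proof}[Proof of Theorem \ref{thm:degen}]
The upper bound follows from the discussion above and Theorem \ref{thm:main}.

For the lower bound, take a matrix on $E$ realizing a height function $f$ from Proposition \ref{prop:lower}. Add a row and column indexed by $0$, whose entries are general constants times $z^L$, and call the result $F(z)$. None of its coordinates vanishes identically. Their orders agree with $f$ on the even sets, and are at least $L$ on the odd sets. Thus, for large $L$, every maximal cell of $f$ is a cell of the induced subdivision of the cube, and the limit has at least $N(f)$ components.

Finally, let $F_1$ be the matrix of a general point of $\OG(n,2n+1)$. For large $K$, replacing $F(z)$ by $F(z)+z^K(F_1-F(1))$ does not change the order of any coordinate, and the new family passes through $F_1$ at $z=1$.
\end{proof}

\end{document}
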